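\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Qdet}{Qdet}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Conway-Gordon type theorem for $K_{3,3,1,1}$ by determinants]{A determinantal proof of the Conway-Gordon type theorem for $K_{3,3,1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hashimoto and Nikkuni on knots and links in a spatial $K_{3,3,1,1}$. The weights of the knots in their formula are principal minors of a matrix of nullity five, and one determinant expansion shows that every matrix of this kind yields a Conway-Gordon type formula. Their inequality then follows from a parity argument, which also replaces an incorrect count in the original proof.
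\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple, and all embeddings are piecewise linear. For a graph $G$, let ${\rm SE}(G)$ be the set of its {\it spatial embeddings}, that is, embeddings into ${\mathbb R}^{3}$. We write $\Gamma(G)$ for the set of cycles of $G$ and $\Gamma^{(2)}(G)$ for the set of unions of two disjoint cycles. Subscripts, as in $\Gamma_{k}(G)$ and $\Gamma^{(2)}_{k,l}(G)$, prescribe the lengths of the cycles. The linking number is denoted by $\lk$, and the coefficient of $z^{2}$ in the Conway polynomial by $a_{2}$.

Conway and Gordon \cite{CG83} proved that the sum of $\lk$ over the links in a spatial $K_{6}$ is odd, and so is the sum of $a_{2}$ over the Hamiltonian knots in a spatial $K_{7}$. Nikkuni \cite{N09} lifted both congruences to identities over ${\mathbb Z}$. The graph $K_{3,3,1,1}$ behaves differently. Each of its spatial embeddings contains a nontrivial knot (Foisy \cite{F02}), but the sum of $a_{2}$ over the Hamiltonian knots can have either parity (Kohara-Suzuki \cite{KS92}). The right statement for this graph was found by Hashimoto and Nikkuni.

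To state it, divide the vertices of $K_{3,3,1,1}$ into three {\it classes}: the {\it black} vertices $1,3,5$, the {\it white} vertices $2,4,6$, and the {\it apexes} $x,y$. The black and white vertices span $K_{3,3}$, and each apex is adjacent to all other vertices. Let $\Gamma'_{5}$ and $\Gamma'_{7}$ be the sets of $5$-cycles and $7$-cycles which do not contain both apexes, and let $\Gamma'_{6}$ be the set of $6$-cycles whose two missing vertices belong to different classes. For $f\in{\rm SE}(K_{3,3,1,1})$, put
\begin{align*}
\alpha(f)&=\sum_{\gamma\in\Gamma_{8}(K_{3,3,1,1})}a_{2}(f(\gamma))-\sum_{\gamma\in\Gamma'_{7}\cup\Gamma'_{6}\cup\Gamma'_{5}}a_{2}(f(\gamma)),\\
s_{k,l}(f)&=\sum_{\lambda\in\Gamma^{(2)}_{k,l}(K_{3,3,1,1})}\lk(f(\lambda))^{2}.
\end{align*}

\begin{Theorem}\label{main}
{\rm (Hashimoto-Nikkuni \cite{HN14})} Every $f\in{\rm SE}(K_{3,3,1,1})$ satisfies
\begin{enumerate}
\item $4\alpha(f)=s_{3,5}(f)+2s_{4,4}(f)-18$,
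\item $s_{3,5}(f)+2s_{4,4}(f)\ge 22$.
\end{enumerate}
In particular, $\alpha(f)\ge 1$.
\end{Theorem}

The only earlier proof we know is the original one. It starts from integral formulae for two graphs of the Petersen family \cite{OD15}, \cite{HN13}, applies them to three families of subgraphs, and adds the results while keeping track of several types of cycles and links. Thirty-eight more subgraphs are used for (2).

The purpose of this paper is to give a short direct proof, which uses no earlier Conway-Gordon type theorem. Call a real symmetric matrix $L$ indexed by the vertices of $G$ {\it adapted} to $G$ if, for $u\neq v$, the entry $L_{uv}$ is $-1$ when $u$ and $v$ are adjacent and $0$ otherwise. The diagonal is arbitrary. For a union $S$ of disjoint cycles of $G$, let $\omega(S)$ be the principal minor of $L$ on the vertices {\it not} in $S$, the empty minor being $1$.

\begin{Theorem}\label{inv}
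If $L$ is adapted to $G$ and $\dim\ker L\ge 5$, then
\[
F(f)=2\sum_{\gamma\in\Gamma(G)}\omega(\gamma)a_{2}(f(\gamma))-\sum_{\lambda\in\Gamma^{(2)}(G)}\omega(\lambda)\lk(f(\lambda))^{2}
\]
has the same value for all $f\in{\rm SE}(G)$.
\end{Theorem}

Section 2 contains the proof. Apart from textbook knot theory, it needs only a classical identity for determinants of quaternion matrices. In Section 3 we obtain Theorem \ref{main} (1) by evaluating $F$ on one embedding, and deduce (2) by reducing modulo two. In Section 4 we recover the principal application of \cite{HN14}. Here an embedding is {\it rectilinear} if it sends each edge to a line segment.

\begin{Corollary}\label{recti}
{\rm (Hashimoto-Nikkuni \cite{HN14})} If $f\in{\rm SE}(K_{3,3,1,1})$ is rectilinear, then $\sum_{\gamma\in\Gamma_{8}(K_{3,3,1,1})}a_{2}(f(\gamma))\ge 1$.
\end{Corollary}

\begin{Remark}
\begin{enumerate}
\item The plan of proving invariance under crossing changes and then computing an example is that of \cite{CG83}. Weighted sums of finite type invariants over the cycles of a graph were studied by Ohyama and Taniyama \cite{OT01}. The expansion (\ref{expand}) is modeled on the formulae of Forman \cite{Fo93} and Kenyon \cite{Ke11} for bundle Laplacians. A different connection between nullity five and intrinsic linking is known through the Colin de Verdi\`ere invariant \cite{LS98}.
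\item In \cite{HN14}, the set $\Gamma'_{6}$ is described by types of cycles. It excludes the $6$-cycles of $K_{3,3}$, and those through both apexes in which the neighbors of $x$ and $y$ are all black or all white. The latter are exactly the $6$-cycles through both apexes with three vertices of one color, so the two definitions agree.
\end{enumerate}
\end{Remark}

\section{Principal minors and Conway-Gordon type formulae}

Let $M$ be an $n\times n$ quaternion matrix which is Hermitian, so that $M_{vu}=\overline{M_{uv}}$. Put
\[
\Qdet M=\sum_{\pi}{\rm sgn}(\pi)\prod_{(v_{1}\cdots v_{k})}\re\left(M_{v_{1}v_{2}}M_{v_{2}v_{3}}\cdots M_{v_{k}v_{1}}\right),
\]
where $\pi$ runs over the permutations of the indices and the product is over the cycles of $\pi$, including fixed points.

\begin{Proposition}\label{dyson}
{\rm (Dyson \cite{Dy70}; see also \cite{Ke11})} The square of $\Qdet M$ is the determinant of the complex $2n\times 2n$ matrix obtained by replacing each entry $z+w{\mathbf j}$ of $M$, where $z,w\in{\mathbb C}$, with $\left(\begin{smallmatrix}z&w\\-\bar{w}&\bar{z}\end{smallmatrix}\right)$.
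\end{Proposition}

Let $G$ and $L$ be as in Theorem \ref{inv}, and orient the edges of $G$. Mark four distinct points $p_{1},p_{2},p_{3},p_{4}$ in the interiors of edges; one edge may carry several of them. Suppose that a union $S$ of disjoint cycles contains all four points, with an even number on each component. Orient $S$, and put $\varepsilon(S)=(-1)^{r}$, where $r$ is the number of marked points at which $S$ runs against the orientation of the edge. This sign does not depend on the orientation of $S$.

Let ${\mathcal X}$ be the set of cycles through all four points on which $\{p_{1},p_{2}\}$ separates $p_{3}$ from $p_{4}$. Let ${\mathcal Y}$ be the set of $\lambda\in\Gamma^{(2)}(G)$ such that each component contains one of $p_{1},p_{2}$ and one of $p_{3},p_{4}$.

\begin{Lemma}\label{four}
$\displaystyle\sum_{\gamma\in{\mathcal X}}\varepsilon(\gamma)\omega(\gamma)=\sum_{\lambda\in{\mathcal Y}}\varepsilon(\lambda)\omega(\lambda)$.
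\end{Lemma}

\begin{proof}
Choose quaternions $q_{1},\ldots,q_{4}\in\{{\mathbf i},{\mathbf j}\}$ and let $t=(t_{1},\ldots,t_{4})\in{\mathbb R}^{4}$. For a walk $\gamma$ in $G$, let $h(\gamma)$ be the product, in the order of travel, of a factor $\exp(\pm t_{m}q_{m})$ for each passage through $p_{m}$. The sign is $+$ when the passage follows the orientation of the edge. Define $L(t)$ by changing the entry $L_{uv}=-1$ to $-h(uv)$ for all adjacent $u,v$. This matrix is Hermitian.

Consider a term of $\Qdet L(t)$. A cycle of $\pi$ of length at least three which follows a cycle $\gamma$ of $G$ contributes, together with its sign,
\[
-\re h(\gamma)=-1+(1-\re h(\gamma)),
\]
and $-1$ is its contribution to $\det L$. Since $|h(uv)|=1$, any other cycle of $\pi$ contributes just what it does to $\det L$. Multiply out, and let $S$ be the union of the cycles for which the summand $1-\re h(\gamma)$ is chosen. The remaining factors add up to $\omega(S)$, and each component of $S$ occurs with two orientations. Hence
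\begin{equation}\label{expand}
\Qdet L(t)=\sum_{S}\omega(S)\prod_{\gamma\subset S}\left(2-2\re h(\gamma)\right),
\end{equation}
where $S$ runs over all unions of disjoint cycles, including the empty one.

The complex matrix associated with $L(0)=L$ has nullity at least ten. So in a suitable fixed basis, ten columns of the complex matrix associated with $L(t)$ are $O(|t|)$. By Proposition \ref{dyson}, $\Qdet L(t)=O(|t|^{5})$. Thus the Taylor coefficient of $t_{1}t_{2}t_{3}t_{4}$ in (\ref{expand}) is zero.

A component with no marked point gives the factor $0$. A component with only $p_{m}$ gives $2-2\cos t_{m}$, which has no linear term. So $S$ contributes to this coefficient only if it is one cycle with four marked points or two cycles with two each, and then it contributes
\[
\varepsilon(S)\omega(S)\prod_{\gamma\subset S}\bigl(-2\re(\text{the product of the $q_{m}$ in their order along $\gamma$})\bigr).
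\]
Now change $(q_{1},q_{2},q_{3},q_{4})$ from $({\mathbf i},{\mathbf i},{\mathbf i},{\mathbf i})$ to $({\mathbf i},{\mathbf i},{\mathbf j},{\mathbf j})$. We have ${\mathbf{iijj}}=1$, ${\mathbf{ijij}}=-1$ and $\re({\mathbf{ij}})=0$. So the last product changes from $-2$ to $2$ for $S\in{\mathcal X}$, changes from $4$ to $0$ for $S\in{\mathcal Y}$, and is otherwise unchanged. The total is zero for both choices, and the lemma follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Fix a regular projection of a spatial embedding of $G$, and regard $F$ as a function of the signs $\sigma_{c}=\pm1$ of its crossings, measured by the orientations of the edges. Let $\Delta_{c}$ denote the value at $\sigma_{c}=1$ minus the value at $\sigma_{c}=-1$. Take two crossings $c\neq d$, with preimages $p_{1},p_{2}$ and $p_{3},p_{4}$ respectively.

Recall the skein relation $a_{2}(K_{+})-a_{2}(K_{-})=\lk(K_{0})$. When a cycle $\gamma$ is smoothed at $c$, the point $d$ is a crossing between the two resulting components exactly when $\gamma\in{\mathcal X}$. Thus $\Delta_{c}\Delta_{d}\,a_{2}(f(\gamma))$ is $\varepsilon(\gamma)$ for $\gamma\in{\mathcal X}$ and $0$ otherwise. The linking number is half the sum of the signs of the crossings between the components, so $\Delta_{c}\Delta_{d}\lk(f(\lambda))^{2}$ is $2\varepsilon(\lambda)$ for $\lambda\in{\mathcal Y}$ and $0$ otherwise. By Lemma \ref{four}, $\Delta_{c}\Delta_{d}F=0$.

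It follows that $F=F_{0}+\sum_{c}F_{c}\sigma_{c}$ for some constants $F_{0}$ and $F_{c}$. Reversing all the signs gives the mirror image, which has the same $a_{2}$ and $\lk^{2}$. Hence every $F_{c}$ is zero, and $F$ is invariant under crossing changes. Any two spatial embeddings of $G$ are related by crossing changes and ambient isotopies, so $F$ is constant.
\end{proof}

\section{The formula and the inequality for $K_{3,3,1,1}$}

Let $L$ be the matrix adapted to $K_{3,3,1,1}$ with $L_{xx}=L_{yy}=-1$ and all other diagonal entries $0$. Vertices of the same class have equal rows. So $\dim\ker L\ge 8-3=5$, and a principal minor vanishes if it involves two vertices of the same class. The other principal minors are those of
\[
-\begin{pmatrix}0&1&1\\1&0&1\\1&1&1\end{pmatrix},
\]
whose last row corresponds to the apexes. Therefore
\begin{equation}\label{weights}
\omega(S)=\begin{cases}
1&\text{if $S$ misses no vertex,}\\
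-1&\text{if $S$ misses just one vertex and it is an apex,}\\
-1&\text{if $S$ misses two or three vertices, all of different classes,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Every odd cycle contains an apex, so $\Gamma'_{5}$ consists of the cycles which miss one vertex of each class. Hence $\sum_{\gamma}\omega(\gamma)a_{2}(f(\gamma))=\alpha(f)$.

We write $[v_{1}\cdots v_{k}]$ for the cycle through $v_{1},\ldots,v_{k}$, oriented in this order. For every edge $uv$ of $K_{3,3}$ we have the equalities of $1$-chains
\begin{equation}\label{chains}
[xuyv]=[xuv]-[yuv],\qquad [xuvy]=[xuv]+[xvy]=[yuv]+[xuy].
\end{equation}
From now on $i,k$ are black and $j,l$ are white. For an edge $ij$, let $i',i''$ and $j',j''$ be the other black and white vertices, and let $C_{ij}$ be the $4$-cycle which they span. Consider the following eight families in $\Gamma^{(2)}(K_{3,3,1,1})$, where $ij$ and $kl$ are disjoint in the first:
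\begin{align*}
T_{ij,kl}&=[xij]\cup[ykl], & W_{ij}&=[xiyj]\cup C_{ij},\\
A_{ij}&=[xij]\cup C_{ij}, & B_{ij}&=[yij]\cup C_{ij},\\
P_{ij}&=[xi'ji'']\cup[yj'ij''], & Q_{ij}&=[xj'ij'']\cup[yi'ji''],\\
U_{ij}&=[xijy]\cup C_{ij}, & V_{ij}&=[xjiy]\cup C_{ij}.
\end{align*}
The family $T$ is $\Gamma^{(2)}_{3,3}$, the families $A,B$ consist of the elements which miss an apex, and $P,Q,U,V,W$ partition $\Gamma^{(2)}_{4,4}$. Let $R(f)$ be the sum of $\lk(f(\lambda))^{2}$ over all eight families.

\begin{Lemma}\label{wheel}
$s_{3,5}(f)+2s_{4,4}(f)=2R(f)$ and $F(f)=2\alpha(f)-R(f)$.
\end{Lemma}

\begin{proof}
We argue as in \cite[Lemma 2.1]{N25}. Let $s$ be the part of $R$ coming from $T$, $A$ and $B$, so that $R=s+s_{4,4}$. The triangle of an element of $\Gamma^{(2)}_{3,5}$ is $[xij]$ or $[yij]$. Fix one, say $[xij]$. The cycle $C_{ij}$ is the sum of the four suitably oriented triangles which join $y$ to its edges. Let $n_{1},\ldots,n_{4}$ be their linking numbers with $[xij]$, and let $n=\sum n_{m}$ be that of $C_{ij}$. The four $5$-cycles disjoint from $[xij]$ have linking numbers $n-n_{m}$ with it, and
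\[
\sum_{m=1}^{4}(n-n_{m})^{2}=2n^{2}+\sum_{m=1}^{4}n_{m}^{2}.
\]
Sum this over the eighteen triangles. Each member of $T$ is met twice, so $s_{3,5}=2s$. This is the first assertion. By (\ref{weights}), the link term of $F$ is $s_{3,5}+s_{4,4}-s=R$.
\end{proof}

Next we construct an embedding $f_{0}$. Regard $S^{3}={\mathbb R}^{3}\cup\{\infty\}$ as the suspension of a $2$-sphere $\Sigma$, with top point $x$ and bottom point $y$. Draw $K_{3,3}$ on $\Sigma$ as in Fig.~\ref{fig}, with a single crossing $c$ at which $14$ passes slightly above $52$. Choose a point $o$ in the face bounded by $[1236]$. Join $x$ and $y$ to the six vertices along meridians, and let the edge $xy$ be the meridian through $o$. We take $\infty$ off the graph.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.2]
\foreach \k/\a in {1/120,2/60,3/0,4/-60,5/-120,6/180}
 {\coordinate (v\k) at (\a:1); \node at (\a:1.25) {$\k$};}
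\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--cycle;
\draw (v1)--(v4) (v2)--(60:0.13) (240:0.13)--(v5);
\draw (v3) .. controls (1.8,2.3) and (-1.8,2.3) .. (v6);
\foreach \k in {1,3,5} {\filldraw (v\k) circle (0.06);}
\foreach \k in {2,4,6} {\filldraw[fill=white] (v\k) circle (0.06);}
\node at (0.25,0) {$c$};
\node at (0,1.3) {$\times$};
\node at (0.22,1.38) {$o$};
\end{tikzpicture}
\end{center}
\caption{The sphere $\Sigma$ seen from $x$}
\label{fig}
\end{figure}

An embedding with the following values also appears in \cite{KS92}; see \cite{HN14}.

\begin{Lemma}\label{example}
$\alpha(f_{0})=1$ and $R(f_{0})=11$.
\end{Lemma}

\begin{proof}
A cycle of $K_{3,3}$ has at most one crossing, so it is unknotted. Call a path from $x$ to $y$ {\it bad} if it passes through $c$ twice, first along the underpass. A cycle which contains an apex but no bad path can be tilted so that its height has only one local maximum, so it is also unknotted. (If it has only one apex, let its path in $K_{3,3}$ descend in a direction which does not meet the underpass before the overpass.)

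Suppose that $\gamma$ contains a bad path. Changing the crossing $c$ unknots $\gamma$, so $a_{2}(f_{0}(\gamma))$ is, up to sign, the linking number of the smoothing at $c$. One component of the smoothing is a loop which leaves $c$, follows one of the paths
\[
21,\quad 54,\quad 234,\quad 561,\quad 2361,\quad 5634,
\]
and returns to $c$. This loop bounds a disk in $\Sigma$, made of one or two faces, with no vertex in its interior. The other component can meet the disk only at $o$. That happens only for the path $2361$ and the Hamiltonian cycle $\gamma=[x523614y]$. For this cycle, a trefoil, both the sign of $c$ and the linking number are $+1$, so $a_{2}=1$. Thus $\alpha(f_{0})=1$.

A cycle which contains $x$ but not $y$ bounds the cone from $x$ over its path in $K_{3,3}$. A disjoint cycle pierces this cone once if it contains $14$ and the path contains $52$, and misses the cone otherwise. The same holds for $y$, with $14$ and $52$ exchanged. Together with the first equality of (\ref{chains}), this shows that the links with nonzero linking number outside the families $U,V$ are
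\[
T_{52,14},\quad A_{52},\quad B_{14},\quad P_{12},\quad Q_{54},\quad W_{52},\quad W_{14},
\]
each with $\lk=\pm1$.

If an edge $ij$ has an end $v$ on $[1236]$, then $[xvy]$ bounds the suspension of an arc from $o$ to $v$ in that face, and this disk misses $C_{ij}$. By (\ref{chains}), the linking numbers of $U_{ij},V_{ij}$ are then those of $A_{ij},B_{ij}$, up to sign and order. These edges contribute $2$ in all. The only other edge is $54$. Since $C_{54}=[1236]$ separates $o$ from $4$, it links $[x4y]$ once, so $U_{54}$ and $V_{54}$ both have $\lk=\pm1$ by (\ref{chains}). Hence $R(f_{0})=7+2+2=11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Theorem \ref{inv} and the two lemmas, $2\alpha(f)-R(f)=2-11=-9$. Doubling this and applying Lemma \ref{wheel} gives the formula.

(2) We must show that $R(f)\ge 11$. Let $T$ now denote the set of pairs $(ij,kl)$ for which $\lk(f(T_{ij,kl}))$ is odd. Let $A$ denote the set of edges $ij$ for which $\lk(f(A_{ij}))$ is odd, and define $B,P,Q,U,V,W$ in the same way. Let $N$ be the sum of the sizes of these eight sets. Then $N\le R(f)$, and $N\equiv R(f)\equiv 1\pmod 2$ by (1).

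Regard sets of edges as sums modulo two. Cutting $4$-cycles into triangles through an apex, we find
\begin{equation}\label{marginals}
A=\sum_{(ij,kl)\in T}ij,\quad B=\sum_{(ij,kl)\in T}kl,\quad P=\sum_{(ij,kl)\in T}kj,\quad Q=\sum_{(ij,kl)\in T}il.
\end{equation}
From (\ref{chains}) we get $W=A+B=U+V$. Since $\sum_{i}C_{ij}=0$ and $\sum_{j}C_{ij}=0$ modulo two, the two expressions for $[xijy]$ in (\ref{chains}) also give:
\begin{itemize}
\item[$(*)$] Modulo two, $U$ has as many edges as $A$ at each white vertex, and as many edges as $B$ at each black vertex.
\end{itemize}
Consequently $|W|$ is even and the other seven sizes have the same parity. Since $N$ is odd, all seven are odd. Suppose that $N\le 9$. Then $|T|$ is $1$ or $3$.

If $T=\{(ij,kl)\}$, then $A=ij$, $B=kl$ and $|W|=2$, which forces $|U|=|V|=1$. Since $U+V=ij+kl$, the edge $U$ is $ij$ or $kl$. But $(*)$ says that $U=kj$, a contradiction.

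If $|T|=3$, then $W$ is empty and the other six sets are singletons. So $A=B$ is a single edge $e$. By (\ref{marginals}), the first entries of the three pairs are $e,g,g$ and the second entries are $e,h,h$, in some order, for some edges $g,h$. The two entries of a pair are disjoint. Hence $T=\{(e,h),(g,e),(g,h)\}$, and $e,g,h$ are mutually disjoint. The three terms of $P$ in (\ref{marginals}) are then distinct, contradicting $|P|=1$.

Thus $R(f)\ge N\ge 11$.
\end{proof}

\begin{Remark}
The proof of (2) in the arXiv version of \cite{HN14} contains a miscount. It uses thirty-six subgraphs, each containing four elements of $\Gamma^{(2)}_{4,4}$ which avoid the edge $xy$, and states that each such element lies in exactly four of the subgraphs. This would require $36$ such elements, but there are $27$, namely the $P_{ij}$, $Q_{ij}$ and $W_{ij}$. The conclusion drawn there is that at least $9-m$ of them have odd linking number when $s_{3,5}(f)=2m$. This fails for $f_{0}$, where $m=3$ and only four of them do. As shown above, the inequality (2) itself is correct.
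\end{Remark}

\section{Hamiltonian knots in rectilinear spatial embeddings}

We follow the deduction in \cite{HN14}, except that the formula of O'Donnol \cite{OD15} quoted there is now another case of Theorem \ref{inv}.

\begin{proof}[Proof of Corollary \ref{recti}]
Let $H\cong K_{3,3,1}$ be obtained by deleting one apex. Take the matrix adapted to $H$ with diagonal entry $-2$ at the remaining apex and $0$ elsewhere. The row of the apex is the sum of a black row and a white row, so the matrix has rank two and nullity five. By the proof of Lemma \ref{example}, $F(f_{0}|_{H})=-1$. So Theorem \ref{inv} reads
\begin{align*}
2\sum_{\gamma\in\Gamma_{7}(H)}a_{2}(f(\gamma))
={}&4\sum_{\gamma\in\Gamma_{6}(K_{3,3})}a_{2}(f(\gamma))+2\sum_{\gamma\in\Gamma_{5}(H)}a_{2}(f(\gamma))\\
&+\sum_{\lambda\in\Gamma^{(2)}(H)}\lk(f(\lambda))^{2}-1.
\end{align*}
A polygon with at most six sides is a trivial knot or a trefoil \cite{Ad94}, \cite{Ne91}, and so has $a_{2}\ge0$. For rectilinear $f$, the left side is therefore an even integer which is at least $-1$, hence nonnegative. Applying this to both choices of $H$, we see that the sum subtracted in the definition of $\alpha(f)$ is nonnegative. The corollary now follows from $\alpha(f)\ge1$.
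\end{proof}

\end{document}
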